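\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\Prob}{\operatorname{\mathbf{Pr}}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\SEQ}{\mathsf{SEQ}}
\newcommand{\Net}{\mathsf{Net}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{Bidder Selection with Invitation Costs:\\ One Round Is Half as Good as Sequential Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
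\maketitle

\begin{abstract}
A seller pays a cost for each bidder she invites to an auction, and wants to maximize welfare or revenue net of these costs. Bei, Gravin, Lu, and Tang [SODA 2023] asked whether the best invitation list for a single item can be approximated within a constant factor. We answer this question, and our positive results hold against a much stronger benchmark: the best policy that invites bidders one at a time and adapts to the values it sees.

Our main theorem is that, for independent regular bidders with arbitrary costs, a list fixed in advance obtains \emph{half} of the net welfare of optimal sequential search. This holds in every matroid environment and needs no assumption on the profit margin. The factor $2$ is tight, and a list with factor $2+\eps$ can be found in polynomial time. In particular, the adaptivity gap of Pandora's box, which is unbounded in general, is exactly $2$ for regular distributions. For the revenue of the Myerson auction, the gap is at most $4e$ for MHR bidders and is $\Theta(1/\alpha)$ for $\alpha$-strongly regular bidders. For a single item we also give a PTAS for the best list under each of these assumptions. Distributional assumptions are necessary: an $n^{1-\eps}$-approximation is NP-hard for welfare with general bidders and for revenue with regular bidders.
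\end{abstract}

\section{Introduction}

Bringing a bidder to an auction is often expensive. An advertising platform has to query and score each advertiser, and the seller of a company has to approach each buyer and open its books to them. The efficient way to pay such costs is sequential. By the theorem of Weitzman~\cite{Wei79}, the seller should approach the candidates in a suitable order and stop once she has seen a high enough value. Yet a seller frequently has time for only one round. She must fix a list of bidders, pay for all of them, and run one auction.

This raises two questions. Can she compute a good list? And how much does she lose by committing to a list at all?

\paragraph{Thin margins.}
Both questions are difficult because the objective is a difference. If costs consume $99\%$ of the welfare, then a solution that loses $1\%$ of the welfare is worth nothing. Bei et al.~\cite{BGLT23}, who studied bidder selection with invitation costs, obtained an $O(1+1/\delta)$-approximation for the second price auction with anonymous reserve when the optimal revenue is at least $1+\delta$ times its cost. For the two basic objectives, welfare and optimal revenue, they left constant approximation open (question~(c) in their conclusion). For the second question the known results are negative: Kleinberg, Waggoner, and Weyl~\cite{KWW16} and Singla~\cite{Sin18} give instances in which every list earns a vanishing fraction of the sequential optimum.

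Those instances use bidders whose value is almost always zero and occasionally huge. We show that regularity, the standard assumption of auction theory, is enough to reduce the loss to a factor of two, however thin the margin is.

\subsection{Our Contributions}

We allow the feasible sets of winners to form any matroid, which covers single-item and multi-unit auctions. Let $\OPT$ be the net value of the best list and $\SEQ\ge\OPT$ that of the best sequential policy.

\paragraph{Welfare.}
Our main result (Theorem~\ref{thm:main}) is that for regular bidders
\[
\SEQ\le 2\cdot\OPT,
\]
and that a list of value at least $\SEQ/(2+\eps)$ can be computed in polynomial time. The result holds for the larger class of quasi-regular distributions. The constant is tight already for one item and two regular bidders (Theorem~\ref{thm:tight}).

\paragraph{Revenue.}
For $\alpha$-strongly regular bidders let $\kappa=\alpha^{1/(1-\alpha)}\in[\alpha/e,\alpha]$. The Myerson auction on a fixed list earns at least a $\kappa/4$ fraction of the profit of any sequential mechanism, and no fraction above $\kappa$ can be guaranteed (Theorems~\ref{thm:rev} and~\ref{thm:revlow}). For both objectives, a capacity constraint on top of the costs increases the ratio by at most~$1$ (Theorem~\ref{thm:cap}).

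\paragraph{Approximating the best list.}
For a single item we give a PTAS for $\OPT$ under the same assumptions (Theorem~\ref{thm:ptas}). Without them, inviting the best single bidder, which is an $n$-approximation, is essentially optimal unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:hard}).

\begin{table}[h]
\centering
\begin{tabular}{|l|l|c|c|}
\hline
Objective & Distributions & Worst $\SEQ/\OPT$ (matroids) & Computing $\OPT$ (one item)\\ \hline
Welfare & (quasi-)regular & exactly $2$ & PTAS\\
 & general & unbounded \cite{KWW16,Sin18} & $n^{1-\eps}$-hard\\ \hline
Revenue & MHR & between $e$ and $4e$ & PTAS\\
 & $\alpha$-strongly regular & between $1/\kappa$ and $4/\kappa$ & PTAS for fixed $\alpha$\\
 & regular & unbounded & $n^{1-\eps}$-hard\\ \hline
\end{tabular}
\caption{Summary of results.}
\end{table}

\paragraph{Techniques.}
We give every invited bidder a \emph{share} $x_i$, where $x$ lies in the matroid polytope. The auction is then worth at least as much as if each bidder competed only in a symmetric market of $1/x_i$ copies of herself. This bound separates across bidders and loses no constant factor in the gross value, so it survives the subtraction of costs. Regularity lets us bound the loss from competition in terms of a market price, independently of the size of the bidder's value and cost. A descending price process finds the shares and prices together, and an exchange argument handles the bidders who arrive when their part of the market is nearly full.

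\subsection{Related Works}

\paragraph{Bidder selection.}
With a capacity constraint and no costs, single-item welfare admits approximation schemes~\cite{CHL16,MNPR20,SS21}, and Gravin, Xu, and Zhou~\cite{GXZ24} give a PTAS for position auctions. The errors of these schemes are proportional to the gross value, so they give no guarantee for the net value. With costs, Bei et al.~\cite{BGLT23} give a $2$-approximation for anonymous pricing, in addition to the result mentioned above.

\paragraph{Simultaneous and sequential search.}
Search with a fixed sample goes back to Stigler~\cite{Sti61}. Chade and Smith~\cite{CS06} show that a greedy algorithm is optimal when each alternative yields either a known prize or nothing. Singla~\cite{Sin18} extends Weitzman's sequential solution to matroids. Cr\'emer, Spiegel, and Zheng~\cite{CSZ07} show that the optimal sequential auction with invitation costs is a search over virtual values. Bulow and Klemperer~\cite{BK09} compare the equilibria of an auction and of a sequential sale when entry is costly. Dughmi et al.~\cite{DKLP26} study Pandora's box with boxes opened in batches. Choosing one batch is our single-item problem, so hardness results for their model may overlap with Theorem~\ref{thm:hard}, whose role here is to show that our assumptions are needed. We are not aware of an earlier constant bound on $\SEQ/\OPT$ for regular distributions, even for one item.

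\paragraph{Submodular maximization.}
For a monotone submodular $f$, Sviridenko, Vondr\'ak, and Ward~\cite{SVW17} find a set of net value essentially $(1-1/e)f(S^*)-c(S^*)$. This is vacuous for thin margins. For coverage functions the net value is hard to approximate, by a reduction from independent set (see~\cite{Sin18,BGLT23}). Our hardness proof carries that reduction over to independent random variables.

\paragraph{Tools.}
Lemma~\ref{lem:share} is the Poisson clock argument of Calinescu et al.~\cite{CCPV07}, with clocks that start at different times. Evaluating a candidate against copies of herself is the idea behind the test scores of~\cite{KR18,SVY21}. Our chain of tight sets follows Fujishige~\cite{Fuj80}. Quasi-regularity appears in Hartline and Roughgarden~\cite{HR14} and was named and developed by Feng and Jin~\cite{FJ24}. Strong regularity is due to Cole and Roughgarden~\cite{CR14}.

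\section{Preliminaries}

There is a set $N$ of $n$ bidders. Bidder $i$ has an invitation cost $c_i\ge0$ and a value $v_i\ge0$ with a known distribution $F_i$ of finite mean. Values are independent. The winners must be invited and must form an independent set of a matroid $\M$ on $N$. Loops can never win, so we assume that there are none. We write $\rk$ for the rank function, $x(A)=\sum_{i\in A}x_i$, and
\[
\Pol(\M)=\{x\in\R_+^N : x(A)\le\rk(A)\text{ for all }A\subseteq N\}
\]
for the convex hull of the independent sets.

\subsection{Auctions and Distributions}

\paragraph{Regularity.}
Let $F$ have a positive density $f$ on an interval and possibly an atom at its upper end. (We allow a point mass.) The virtual value is $\phi(v)=v-\frac{1-F(v)}{f(v)}$, and $\phi(v)=v$ at the atom. For $\alpha\in[0,1]$, the distribution is \emph{$\alpha$-strongly regular} if $\phi(v')-\phi(v)\ge\alpha(v'-v)$ whenever $v'>v$. The case $\alpha=0$ is \emph{regularity}, and $\alpha=1$ is the \emph{monotone hazard rate} (MHR) condition. For $\alpha>0$ we put $\kappa=\alpha^{1/(1-\alpha)}$, with $\kappa=1/e$ at $\alpha=1$.

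An arbitrary distribution on $\R_+$ is \emph{quasi-regular} if
\[
t\mapsto \frac{F(t)}{t\,(1-F(t))}\in[0,\infty]\quad\text{is non-decreasing on }(0,\infty).
\]
Every regular distribution is quasi-regular~\cite{FJ24}.

\paragraph{VCG and Myerson auctions.}
Define the \emph{score} of bidder $i$ as $X_i=v_i$ for the welfare objective and as $X_i=\phi_i(v_i)^+$ for the revenue objective with regular bidders. Let
\[
W(S)=\E\Big[\max_{I\subseteq S\text{ independent}}\ \sum_{i\in I}X_i\Big],\qquad
\Net(S)=W(S)-c(S),\qquad \OPT=\max_{S\subseteq N}\Net(S).
\]
Then $W(S)$ is the welfare of the VCG auction on $S$ in the first case, and the revenue of the Myerson auction~\cite{Mye81} on $S$ in the second.

\paragraph{Sequential search.}
A sequential policy invites bidders one at a time and sees the value of each invited bidder. It may stop at any time and choose an independent set $I$ of invited bidders. We let $\SEQ$ be the supremum over policies of the expectation of $\sum_{i\in I}X_i$ minus the costs paid. For a single item this is Pandora's box. For the revenue objective, Myerson's payment identity shows that $\SEQ$ bounds the profit of every sequential mechanism that is Bayesian incentive compatible and interim individually rational; see~\cite{CSZ07}.

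\paragraph{Shares.}
For a price $t\ge0$ and a \emph{share} $\xi\in(0,1]$, let
\begin{gather*}
q_i(t)=\Prob[X_i>t],\qquad u_i(t)=\E[(X_i-t)^+]-c_i,\\
\psi_\xi(q)=\xi\big(1-(1-q)^{1/\xi}\big),\qquad
\pi_i(\xi)=\int_0^\infty\psi_\xi(q_i(w))\,dw-c_i .
\end{gather*}
If $1/\xi$ is an integer, $\pi_i(\xi)$ is the net value per bidder of a single-item auction among $1/\xi$ copies of $i$. We set $\pi_i(0)=0$, which stands for not inviting $i$, and write $\pi(x)=\sum_i\pi_i(x_i)$.

Our algorithms are deterministic. Running times count arithmetic operations, rank queries, and evaluations of $q_i$ and of the one-dimensional integrals $u_i(t)$, $\pi_i(\xi)$, and (in Section~\ref{sec:single} only) $\int_t^\infty q_iq_j$.

\subsection{Simple Observations}

The first claim is the standard price bound for Pandora's box; compare~\cite{KWW16,Sin18}.

\begin{claim}\label{cl:price}
For all prices $p\in\R_+^N$ we have $\SEQ\le\max_{I\text{ independent}}p(I)+\sum_{i\in N}u_i(p_i)^+$.
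\end{claim}
\begin{proof}
Let $A_i$ indicate that a policy invites $i$. It is determined by the other values and the coins of the policy, so it is independent of $X_i$. The payoff is at most $p(I)+\sum_iA_i\big((X_i-p_i)^+-c_i\big)$, and the $i$-th summand has expectation $\E[A_i]\,u_i(p_i)\le u_i(p_i)^+$.
\end{proof}

Let $\mu=\max_iu_i(0)$ be the net value of the best single bidder. Taking $p=0$ shows that inviting nobody is optimal if $\mu\le0$. From now on we assume $\mu>0$, so that $\mu\le\OPT\le\SEQ\le n\mu$.

\begin{claim}\label{cl:basic}
The function $\pi_i$ is concave and non-decreasing on $(0,1]$. For $\xi\in(0,1]$, both $\psi_\xi(q)$ and $q-\psi_\xi(q)$ are non-negative and non-decreasing in $q\in[0,1]$, and for every $t\ge0$
\begin{equation}\label{eq:split}
\pi_i(\xi)-u_i(t)=\int_0^t\psi_\xi(q_i(w))\,dw-\int_t^\infty\big(q_i(w)-\psi_\xi(q_i(w))\big)\,dw .
\end{equation}
\end{claim}
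\begin{proof}
With $\lambda=-\ln(1-q)\in[0,\infty]$ we have $\psi_\xi(q)=\xi(1-e^{-\lambda/\xi})$, which is concave and non-decreasing in $\xi$. Next, $\psi_\xi(0)=0$ and $\psi_\xi'(q)=(1-q)^{1/\xi-1}\in[0,1]$. Finally, \eqref{eq:split} follows from $\E[(X_i-t)^+]=\int_t^\infty q_i$.
\end{proof}

\begin{lemma}\label{lem:share}
For every $x\in\Pol(\M)$ we have $\Net(\supp x)\ge\pi(x)$.
\end{lemma}
\begin{proof}
Let $S=\supp x$. By the optimality of the greedy algorithm,
$W(S)=\int_0^\infty\E[\rk\{i\in S:X_i>w\}]\,dw$. It therefore suffices to show that a random set $A$ containing each $i\in S$ independently with probability $p_i$ satisfies $\E[\rk A]\ge\sum_{i\in S}\psi_{x_i}(p_i)$. By continuity we may assume that all $p_i<1$.

Let $\tau_i=-\ln(1-p_i)/x_i$. Give bidder $i$ an independent Poisson clock of rate $x_i$ that runs during $[-\tau_i,0]$. Let $A_\tau$ be the set of bidders whose clocks have rung by time $\tau$. Then $A_0$ is distributed as $A$. Put $h(\tau)=\E[\rk A_\tau]$ and $S_\tau=\{i\in S:-\tau_i<\tau\}$. Since $x(\spn A_\tau)\le\rk A_\tau$, for all but finitely many $\tau<0$ we have
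\[
h'(\tau)=\E\big[x(S_\tau\setminus\spn A_\tau)\big]\ge x(S_\tau)-h(\tau).
\]
Thus $(e^\tau h(\tau))'\ge e^\tau x(S_\tau)$. Integrating gives $h(0)\ge\sum_{i\in S}x_i(1-e^{-\tau_i})=\sum_{i\in S}\psi_{x_i}(p_i)$.
\end{proof}

\section{Invitation Costs}\label{sec:costs}

We look for shares whose value in Lemma~\ref{lem:share} is comparable to the bound of Claim~\ref{cl:price}. One algorithm serves both objectives.

\subsection{A Descending Price Algorithm}

A \emph{demand rule} with constant $C\ge1$ is a family of non-increasing functions $d_i:(0,\infty)\to[0,1]$ such that, for all $i$ and $t$,
\begin{equation}\label{eq:demand}
d_i(t)>0\iff u_i(t)>0,\qquad d_i(t)\le C\,q_i(t),\qquad \pi_i(d_i(t))\ge u_i(t)^+ .
\end{equation}
Fix $\eps\in(0,1)$ and $\theta=1+\eps$. Let $s_k=2Cn\mu\,\theta^{-k}$, and let $K$ be the first index with $s_K\le\eps\mu/n$. Given $x\in\Pol(\M)$, call a set $A$ \emph{tight} if $x(A)=\rk(A)$. By submodularity, a union of tight sets is tight.

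\begin{tcolorbox}
Start with $x=0$ and $T=\varnothing$. In each round $k=0,\dots,K$, go through the bidders in order, skipping those currently in $T$. At the turn of bidder $j$:
\begin{enumerate}
\item Raise $x_j$ until $x_j=d_j(s_k)$ or any further increase would leave $\Pol(\M)$.
\item Let $T'$ be the largest tight set. If $T'\ne T$, close the \emph{block} $B=T'\setminus T$, with \emph{pivot} $j$, price $s_B=s_k$, and matroid $\M_B=(\M|T')/T$. Then set $T\leftarrow T'$.
\end{enumerate}
\end{tcolorbox}

Both steps are instances of submodular function minimization, and $K=O(\eps^{-1}\log(Cn/\eps))$. So the process takes polynomial time. For a block $B$, let $r_B$ be the rank of $\M_B$ and let
\[
U_B=\sum_{i\in B}u_i(\theta s_B)^+ .
\]

\begin{claim}\label{cl:block}
Let $B$ be a block with pivot $j$ and price $s$. Then $x|_B\in\Pol(\M_B)$ and $x(B)=r_B$. The pivot lies in $B$ and has $x_j>0$ and $d_j(\theta s)\le x_j\le d_j(s)$. Every other $i\in B$ has $x_i\in\{d_i(\theta s),d_i(s)\}$.
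\end{claim}
\begin{proof}
The first statement holds because $T$ and $T'$ are tight. The set $T'$ became tight when $x_j$ increased, so $j\in B$ and $x_j>0$.

If $u_i(t)>0$ then $t\,q_i(t)\le u_i(0)-u_i(t)\le\mu$. Hence $\sum_id_i(s_0)\le1/2$, and no block closes in round $0$. A bidder who does not reach her demand at her turn lies in a tight set and enters $T$ at once. So a bidder outside $T$ holds the demand from her latest turn, which was in the current or the previous round.
\end{proof}

The next lemma reduces the problem to a single block.

\begin{lemma}\label{lem:glue}
Let $\gamma\ge1$. Suppose that for every block $B$ we have $y^B\in\Pol(\M_B)$ with $\gamma\cdot\pi(y^B)\ge U_B+s_Br_B$. Let $y$ agree with $y^B$ on each block and with $x$ elsewhere. Then $y\in\Pol(\M)$ and
\[
\Net(\supp y)\ge\pi(y)\ge\frac{1-\eps}{(1+\eps)\gamma}\cdot\SEQ .
\]
\end{lemma}
\begin{proof}
Let $T$ be the final tight set and $L=N\setminus T$. Then $x|_L\in\Pol(\M/T)$, and $x_i=d_i(s_K)$ for $i\in L$. A union of independent sets of the successive minors $\M_B$ and of $\M/T$ is independent in $\M$. Thus $y\in\Pol(\M)$, and Lemma~\ref{lem:share} gives the first inequality.

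Apply Claim~\ref{cl:price} with price $\theta s_B$ on each block $B$ and price $s_K$ on $L$. The block prices are non-increasing. For every $\ell$, the number of elements that an independent set has in the first $\ell$ blocks is at most the sum of their ranks $r_B$. Hence $p(I)\le\sum_B\theta s_Br_B+ns_K$ for each independent $I$. Using the last condition of \eqref{eq:demand} on $L$,
\[
\SEQ\le\sum_B(\theta s_Br_B+U_B)+\sum_{i\in L}u_i(s_K)^++\eps\mu\le\theta\gamma\cdot\pi(y)+\eps\cdot\SEQ.\qedhere
\]
\end{proof}

\subsection{Welfare of the VCG Auction}

In this subsection $X_i=v_i$ is quasi-regular. A \emph{quote} for bidder $i$ is a pair $(t,z)$ with $t,z>0$ and $\Prob[X_i>t]\le z\le\Prob[X_i\ge t]$. The next lemma says that a share comparable to $z$ earns the whole surplus $u_i(t)$ of the bidder, plus half of the price $t$ for each unit of share.

\begin{lemma}\label{lem:quote}
Let $(t,z)$ be a quote for a quasi-regular bidder $i$. Then:
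\begin{enumerate}
\item[(a)] $\pi_i(1)\ge u_i(t)+t\cdot\frac{2z}{1+z}$;
\item[(b)] $\pi_i(\xi)\ge u_i(t)+t\xi/2$ whenever $\min\{\frac{5z}{4},\frac{4z}{3+z}\}\le\xi\le\min\{1,3z\}$;
\item[(c)] $\pi_i(3z/4)\ge u_i(t)$ if $z\le1/3$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $z=1$, then $X_i\ge t$ almost surely and $\pi_i(1)=u_i(t)+t$, which gives (a) and (b). Suppose $z<1$. We first prove that for all $\xi\in(0,1]$,
\begin{equation}\label{eq:key}
\pi_i(\xi)-u_i(t)\ \ge\ \frac{tz}{1-z}\,\ln\frac{3\xi}{z(2+\xi)} .
\end{equation}

Let $a=tz/(1-z)$ and $\bar q(w)=a/(a+w)$. The non-decreasing function $\frac{1-q_i(w)}{w\,q_i(w)}$ has left limit at most $1/a$ at $w=t$, and its value at $t$ is at least $1/a$. Therefore $q_i\ge\bar q$ on $(0,t)$ and $q_i\le\bar q$ on $[t,\infty)$. By Claim~\ref{cl:basic}, replacing $q_i$ with $\bar q$ can only decrease the right side of \eqref{eq:split}. Writing $g(q)=q-\psi_\xi(q)$, we get
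\[
\pi_i(\xi)-u_i(t)\ge\int_0^t\bar q(w)\,dw-\int_0^\infty g(\bar q(w))\,dw
=a\ln\frac1z-a\int_0^1\frac{g(q)}{q^2}\,dq .
\]
Put $k=1/\xi$, so that $g(0)=0$ and $g'(q)=1-(1-q)^{k-1}$. The last integral equals
\[
J(k)=\int_0^1g'(q)\Big(\frac1q-1\Big)dq=\int_0^1\frac{y-y^k}{1-y}\,dy=\sum_{\ell\ge1}\Big(\frac1{\ell+1}-\frac1{\ell+k}\Big).
\]
We have $J(1)=0$ and
\[
J'(k)=\sum_{\ell\ge1}\frac1{(\ell+k)^2}\le\sum_{\ell\ge1}\frac1{(\ell+k)^2-1/4}=\frac1{k+1/2}.
\]
Hence $J(k)\le\ln\frac{2k+1}{3}=\ln\frac{2+\xi}{3\xi}$, which proves \eqref{eq:key}.

We now use the inequality $\ln\frac{y}{y'}\ge\frac{2(y-y')}{y+y'}$ for $y\ge y'>0$. At $\xi=1$ the logarithm in \eqref{eq:key} is $\ln\frac1z\ge\frac{2(1-z)}{1+z}$, which gives (a). At $\xi=3z/4$ it is $\ln\frac{9}{8+3z}$, which is non-negative for $z\le1/3$. This gives (c).

As $\pi_i$ is concave, it suffices to check (b) at the possible endpoints.
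\begin{itemize}
\item If $\xi=1$ and $z\ge1/3$, use (a).
\item If $\xi=\frac{4z}{3+z}$, the logarithm is $\ln\frac2{1+z}\ge\frac{2(1-z)}{3+z}$, so the right side of \eqref{eq:key} is at least $t\xi/2$.
\item If $\xi=\lambda z\le1$ with $\lambda\in\{\frac54,3\}$, the logarithm is $\ln\frac{3\lambda}2-\ln(1+\frac{\lambda z}2)\ge\frac\lambda2(1-z)$, because $\ln\frac{15}8>0.628>\frac58$ and $\ln\frac92>1.504>\frac32$. Again the right side is at least $t\xi/2$.\qedhere
\end{itemize}
\end{proof}

We run the algorithm with
\[
d_i(t)=\min\{1,3q_i(t)\}\cdot\ind{u_i(t)>0}.
\]
Since $u_i(t)>0$ implies $q_i(t)>0$, Lemma~\ref{lem:quote}(b) shows that this is a demand rule with $C=3$. The only bidder in a block who may have too small a share is the pivot. The following exchange claim lets us make room for her.

\begin{claim}\label{cl:exchange}
Let $B$ be a block with pivot $j$. There is $b\in\Pol(\M_B)$ with $b(B)=r_B$ and $b_j=1$, such that $b_i\le x_i$ for all $i\ne j$, and $b_i=1$ whenever $x_i=1$.
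\end{claim}
\begin{proof}
Write $x|_B$ as a convex combination of bases of $\M_B$ with positive coefficients. This can be done in polynomial time~\cite{Sch03}. All of these bases contain $O=\{i\in B:x_i=1\}$, and one of them contains $j$. So $O\cup\{j\}$ is independent. Replace each base $Z$ by a base $Z'$ with $O\cup\{j\}\subseteq Z'\subseteq Z\cup\{j\}$, and let $b$ be the resulting combination.
\end{proof}

\begin{lemma}\label{lem:round}
For every block $B$ we can find in polynomial time $y\in\Pol(\M_B)$ with $2\pi(y)\ge U_B+s_Br_B$.
\end{lemma}
\begin{proof}
We drop the subscript $B$ and restrict all vectors to $B$. Call $i\in B$ \emph{settled} if $x_i=\min\{1,3z_i\}$ for some quote $(t_i,z_i)$ with $t_i\in[s,\theta s]$ and $u_i(t_i)>0$. For such a bidder $u_i(t_i)\ge u_i(\theta s)^+$, so Lemma~\ref{lem:quote} gives
\begin{align}
\pi_i(\xi)&\ge u_i(\theta s)^++s\xi/2&&\text{for }\xi=x_i,\text{ and for all }\xi\in[\tfrac5{12}x_i,x_i]\text{ if }x_i<1;\label{eq:s1}\\
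\pi_i(x_i/4)&\ge0&&\text{if }x_i<1.\label{eq:s2}
\end{align}
By Claim~\ref{cl:block}, every $i\ne j$ with $x_i>0$ is settled. A bidder with $x_i=0$ has $d_i(\theta s)=0$, and so contributes nothing to $U$.

\medskip\noindent\emph{Case 1: $x_j=d_j(s)$ or $d_j(\theta s)>0$.}
We claim that the pivot is settled too. This is clear if $x_j=d_j(s)$. Otherwise $x_j<1$ and $q_j(\theta s)\le x_j/3<q_j(s)$. Then $t=\inf\{w:q_j(w)\le x_j/3\}$ lies in $[s,\theta s]$, the pair $(t,x_j/3)$ is a quote, and $u_j(t)\ge u_j(\theta s)>0$. Summing \eqref{eq:s1} gives $\pi(x)\ge U+sr/2$, so we take $y=x$.

\medskip
In the remaining cases $u_j(\theta s)\le0<u_j(s)$, so the pivot contributes nothing to $U$. Also $0<x_j<\min\{1,3z\}$, where $z=q_j(s)$. Let $\Delta=1-x_j\in(0,1)$ and $\xi^*=\frac{4z}{3+z}$, and take $b$ from Claim~\ref{cl:exchange}.

\medskip\noindent\emph{Case 2: $1-\frac5{12}\Delta\ge\xi^*$.}
Here all bidders can stay. Choose $\lambda\in[0,\frac7{12}]$ so that $y=(1-\lambda)x+\lambda b$ has $y_j=\max\{x_j,\xi^*\}$. Then $\xi^*\le y_j\le\min\{1,3z\}$, so $\pi_j(y_j)\ge sy_j/2$ by Lemma~\ref{lem:quote}(b). Every other bidder has $y_i\in[\frac5{12}x_i,x_i]$, with $y_i=1$ if $x_i=1$. As $y(B)=r$, summing \eqref{eq:s1} gives $\pi(y)\ge U+sr/2$.

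\medskip\noindent\emph{Case 3: $1-\frac5{12}\Delta<\xi^*$.}
This means $\Delta>\frac{36(1-z)}{5(3+z)}$. Since $\Delta<1$, we get $z>\frac{21}{41}$, and so $12(1+z)\ge5(3+z)$. Therefore
\[
\frac\Delta3>\frac{12(1-z)}{5(3+z)}\ge\frac{1-z}{1+z},
\]
and Lemma~\ref{lem:quote}(a) gives $\pi_j(1)\ge s(1-\Delta/3)$.

We compare two solutions. The first, $y'$, is $x$ with the share of the pivot set to zero. By \eqref{eq:s1},
\[
\pi(y')\ge U+s\cdot\frac{r-1+\Delta}2 .
\]
The second, $y''$, is $b$ with every coordinate $b_i<x_i/4$ set to zero. For all $i\ne j$ we have
\[
\pi_i(y''_i)\ge\frac{2s}3\Big(b_i-\frac{x_i}4\Big).
\]
Indeed, if $y''_i=0$, the right side is not positive. If $x_i=1$, then $b_i=1$ and the bound follows from \eqref{eq:s1}. Otherwise it follows by concavity from $\pi_i(x_i/4)\ge0$ and $\pi_i(x_i)\ge sx_i/2$. Over $i\ne j$, the $b_i$ sum to $r-1$ and the $x_i$ sum to $r-1+\Delta$. Hence
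\[
\pi(y'')\ge s\Big(1-\frac\Delta3\Big)+\frac{2s}3\Big(r-1-\frac{r-1+\Delta}4\Big)=s\cdot\frac{r+1-\Delta}2 .
\]
So $\pi(y')+\pi(y'')\ge U+sr$, and we take the better of the two.
\end{proof}

\begin{theorem}\label{thm:main}
For the welfare objective with quasi-regular bidders, arbitrary invitation costs, and any matroid,
\[
\SEQ\le2\cdot\OPT .
\]
For every $\eps>0$, a set $S$ with $(2+\eps)\Net(S)\ge\SEQ$ can be found in time polynomial in $n$ and $1/\eps$.
\end{theorem}
\begin{proof}
Combine Lemmas~\ref{lem:glue} and~\ref{lem:round} with $\gamma=2$, and rescale $\eps$. Since $\OPT\ge\Net(S)$, letting $\eps\to0$ gives the exact bound.
\end{proof}

The constant cannot be improved.

\begin{theorem}\label{thm:tight}
For every $\eps>0$ there is a single-item instance with two regular bidders in which $\SEQ\ge(2-\eps)\OPT>0$.
\end{theorem}
\begin{proof}
Let $a>0$ be small and $H=a(e^{1/a}-1)\ge1$. Bidder $1$ has the deterministic value $H$ and cost $H-1$. Bidder $2$ has cost $0$ and $\Prob[v_2>w]=\frac a{a+w}$ for $w<H$, with the remaining mass at $H$. Her virtual value is $-a$ below $H$, so she is regular, and $\E[v_2]=a\ln(1+H/a)=1$.

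Every non-empty list has net value exactly $1$. A sequential policy can invite bidder $2$ first and turn to bidder $1$ only if $v_2<1$. It earns $\E[\max\{v_2,1\}]=2-a\ln(1+1/a)$, which tends to $2$ as $a\to0$.
\end{proof}

\subsection{Revenue of the Myerson Auction}

Now $X_i=\phi_i(v_i)^+$ and the bidders are $\alpha$-strongly regular with $\alpha>0$. The scores usually have an atom at zero and are not quasi-regular, so we need a different demand rule. Let $R_i(t)=\E[X_i\cdot\ind{X_i>t}]=u_i(t)+c_i+t\,q_i(t)$.

\begin{lemma}\label{lem:sr}
Let $t>0$ and $z=q_i(t)>0$, and put $\rho=tz/R_i(t)$. Then $z+\rho\ge\kappa$.
\end{lemma}
\begin{proof}
Since $\ln\alpha\le\alpha-1$, we have $\kappa\le\alpha e^{-\alpha}\le\alpha-\alpha^2/4$. We may assume $\rho<\kappa$, and hence $\rho<\alpha$.

Up to a null set, the event $X_i>t$ equals the event $v_i\ge p$ for some $p$ in the support. By Myerson's identity $R_i(t)=pz$, so $\rho=t/p$. For $w<p$ in the support, strong regularity gives $\phi_i(w)\le t-\alpha(p-w)$. So the hazard rate $1/(w-\phi_i(w))$ is at most $1/((1-\alpha)w+\alpha p-t)$. Integrating up to $p$,
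\[
\ln\frac1z\le\Lambda(\rho),\qquad\text{where }\ \Lambda(\sigma)=\int_0^1\frac{dy}{(1-\alpha)y+\alpha-\sigma}.
\]
We have $\Lambda(0)=\ln\frac1\kappa$. For $0\le\sigma<\kappa$,
\[
\frac1{\Lambda'(\sigma)}=(\alpha-\sigma)(1-\sigma)=\alpha-\sigma(\alpha-\sigma)-\sigma\ge\alpha-\frac{\alpha^2}4-\sigma\ge\kappa-\sigma .
\]
Therefore $\Lambda(\rho)\le\ln\frac1{\kappa-\rho}$, that is, $z\ge\kappa-\rho$.
\end{proof}

Define $d_i(t)=1/\lceil t/R_i(t)\rceil$ if $u_i(t)>0$, and $d_i(t)=0$ otherwise.

\begin{lemma}\label{lem:srdemand}
This is a demand rule with $C=2/\kappa$, and $\pi_i(d_i(t))\ge u_i(t)^++\frac\kappa2\,t\,d_i(t)$ for all $t>0$.
\end{lemma}
\begin{proof}
The function $d_i$ is non-increasing because $R_i$ is. The other statements are trivial if $u_i(t)\le0$, so let $u_i(t)>0$. Take $z,\rho$ as in Lemma~\ref{lem:sr}, and put $w=R_i(t)/t=z/\rho$ and $k=\lceil1/w\rceil$. Then $d_i(t)=1/k\le\min\{1,z/\rho\}=z/\max\{z,\rho\}\le2z/\kappa$.

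Since $k$ is an integer, inclusion--exclusion gives $q-\psi_{1/k}(q)\le\frac{k-1}2q^2$. We have $q_i\ge z$ on $[0,t]$ and $q_i\le z$ on $[t,\infty)$. So \eqref{eq:split} yields
\[
\pi_i(1/k)-u_i(t)\ge tz-\frac{k-1}2\,z\Big(tz+\int_t^\infty q_i\Big)
=tz-\frac{k-1}{2}\,zR_i(t)=\frac{t\rho}{2k}\cdot kw\big(2-(k-1)w\big).
\]
By the choice of $k$,
\[
kw\big(2-(k-1)w\big)-(1+w)=(kw-1)\big(1-(k-1)w\big)\ge0 .
\]
Hence $\pi_i(1/k)-u_i(t)\ge\frac{t}{2k}(\rho+z)\ge\frac{\kappa t}{2k}$.
\end{proof}

\begin{theorem}\label{thm:rev}
For the revenue objective with $\alpha$-strongly regular bidders, arbitrary invitation costs, and any matroid, $\SEQ\le\frac4\kappa\cdot\OPT$. A set $S$ with $(\frac4\kappa+\eps)\Net(S)\ge\SEQ$ can be found in time polynomial in $n$, $1/\eps$, and $1/\alpha$.
\end{theorem}
\begin{proof}
Consider a block with pivot $j$, and again write $s,r,U$ for its parameters. Let $\beta=\kappa/2$. By Claim~\ref{cl:block} and Lemma~\ref{lem:srdemand}, each $i\ne j$ in the block satisfies $\pi_i(x_i)\ge u_i(\theta s)^++\beta sx_i$.

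If $d_j(\theta s)>0$, the same inequality holds for the pivot at the two positive shares $d_j(\theta s)$ and $d_j(s)$. By concavity it holds at $x_j$. The shares $x$ then have value at least $U+\beta sr$ on the block.

If $d_j(\theta s)=0$, the pivot contributes nothing to $U$. Removing her leaves value at least $U+\beta s(r-x_j)$. Inviting her alone has value $\pi_j(1)\ge\pi_j(d_j(s))\ge\beta sx_j$. The better option has value at least $(U+\beta sr)/2$.

In both cases we obtain at least $\frac\kappa4(U+sr)$. The theorem follows from Lemma~\ref{lem:glue} with $\gamma=4/\kappa$.
\end{proof}

The dependence on $\alpha$ is optimal up to the factor $4$.

\begin{theorem}\label{thm:revlow}
There are single-item instances with $n$ i.i.d.\ $\alpha$-strongly regular bidders in which $\SEQ/\OPT\to1/\kappa$ for the revenue objective as $n\to\infty$.
\end{theorem}
\begin{proof}
Let each value have hazard rate $1/(\alpha+(1-\alpha)v)$ on $[0,1)$, with the remaining mass $\kappa$ at $1$. Then $\phi(v)=\alpha(v-1)$ for $v<1$, so each score is $1$ with probability $\kappa$ and $0$ otherwise. Let all costs be $\kappa(1-\kappa)$. No bidder after the first adds more than her cost, so $\OPT=\kappa^2$. Searching until a score of $1$ appears earns $\kappa^2\sum_{\ell=0}^{n-1}(1-\kappa)^\ell$, which tends to $\kappa$. Claim~\ref{cl:price} with all prices equal to $\kappa$ shows that $\SEQ\le\kappa$.
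\end{proof}

\section{Capacity Constraint}

We now combine the two models of~\cite{BGLT23}: the seller pays invitation costs and may invite at most $m\ge1$ bidders. Let $\SEQ_m$ be the value of the best sequential policy with at most $m$ invitations. From here on, $\gamma=2$ in the setting of Theorem~\ref{thm:main} and $\gamma=4/\kappa$ in the setting of Theorem~\ref{thm:rev}.

\begin{theorem}\label{thm:cap}
In both settings, for every $\eps>0$ one can find in polynomial time a set $S$ with $|S|\le m$ and $(\gamma+1+\eps)\Net(S)\ge\SEQ_m$.
\end{theorem}
\begin{proof}
Since $\mu\le\SEQ_m\le n\mu$, one of the numbers $Z=\mu(1+\eps)^\ell\le n\mu$ satisfies $Z\le\SEQ_m\le(1+\eps)Z$. We try all of them and keep the final vector of shares with the largest $\pi$.

For the correct $Z$, let $\gamma'=\gamma+\eps$ and $\lambda=\frac Z{(\gamma'+1)m}$. Increase every cost by $\lambda$ and drop the capacity constraint. The new sequential optimum is at least $Z-\lambda m=\gamma'\lambda m$. So the algorithm of Section~\ref{sec:costs} finds $y\in\Pol(\M)$ with
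\[
\sum_{i\in\supp y}\big(\pi_i(y_i)-\lambda\big)\ge\lambda m,
\]
where $\pi_i$ refers to the original costs. If $|\supp y|\le m$, then $\pi(y)\ge\lambda m$. Otherwise, the average of $\pi_i(y_i)$ over the support is at least $\lambda$. We keep the $m$ bidders with the largest $\pi_i(y_i)$ and set the other shares to zero, and again $\pi(y)\ge\lambda m$. By Lemma~\ref{lem:share}, $\Net(\supp y)\ge Z/(\gamma'+1)$. Rescaling $\eps$ completes the proof.
\end{proof}

\section{Single-Item Auctions}\label{sec:single}

Finally, we return to the setting of~\cite{BGLT23}, where there is one item and the benchmark is the best list. The scheme below uses a standard dynamic program, as in~\cite{CHL16}. Its point is that, in an optimal list, the nonlinear part of the objective lives at the scale of the \emph{net} value.

\begin{theorem}\label{thm:ptas}
Consider a single item, and either welfare with quasi-regular bidders or revenue with $\alpha$-strongly regular bidders for a fixed $\alpha>0$. For any costs and any $m$, a $(1+\eps)$-approximation to $\max_{|S|\le m}\Net(S)$ can be found in time $(n/\eps)^{O(1/\eps^2)}$.
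\end{theorem}
\begin{proof}
Let $\eta=1/2$ for welfare and $\eta=\kappa/2$ for revenue. In both cases, for every $\tau>0$,
\begin{equation}\label{eq:tail}
q_i(\tau)\le\eta\quad\Longrightarrow\quad t\,q_i(t)\le\tau q_i(\tau)/\eta\quad\text{for all }t\ge\tau .
\end{equation}
For welfare, quasi-regularity gives $t\,q_i(t)\le\tau q_i(\tau)/(1-q_i(\tau))$. For revenue, use $t\,q_i(t)\le R_i(\tau)$ and Lemma~\ref{lem:sr}.

Let $S^*$ be an optimal list and $V=\Net(S^*)\ge\mu>0$. Theorem~\ref{thm:cap} with $\eps=1$ gives a number $A=(\gamma+2)\pi(y)$ with $V\le A\le(\gamma+2)V$. Put $\tau=A/\eta^2$.

\medskip\noindent\emph{Structure of $S^*$.}
Let $X_{(1)}\ge X_{(2)}$ be the two highest scores in $S^*$, with $X_{(2)}=0$ if $|S^*|=1$. By optimality, $c_i\le W(S^*)-W(S^*\setminus\{i\})$ for each $i\in S^*$. Summing gives $c(S^*)\le\E[X_{(1)}-X_{(2)}]$, that is, $\E[X_{(2)}]\le V$. Hence $\Prob[X_{(2)}>\tau]\le\eta^2\le1/4$.

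Let $j\in S^*$ maximize $q_j(\tau)$, and let $T^*=S^*\setminus\{j\}$. Each $i\in T^*$ has $q_i(\tau)^2\le q_i(\tau)q_j(\tau)\le\eta^2$. Moreover, $\sum_{i\in T^*}q_i(\tau)\le2$. Otherwise, sort $S^*$ by decreasing $q_i(\tau)$ and deal it alternately into two groups. Each group has total at least $1$, which would give $\Prob[X_{(2)}>\tau]\ge(1-1/e)^2>1/4$.

\medskip\noindent\emph{An estimate of the objective.}
We try every $j$, and consider sets $T\subseteq N\setminus\{j\}$ of bidders with $q_i(\tau)\le\eta$. Put $Q(t)=\sum_{i\in T}q_i(t)$, and suppose that $Q(\tau)\le3$. By \eqref{eq:tail}, $Q(t)\le3\tau/(\eta t)$ for $t\ge\tau$.

Let $1/\delta\ge2$ be an integer and $t_k=k\delta\tau$ for $k=1,\dots,\delta^{-2}$. Let $\ell_{ik}$ be $\min\{-\ln(1-q_i(t_k)),\ln\delta^{-2}\}$, rounded down to a multiple of $\delta^2/n$. With $S=T\cup\{j\}$, define
\[
G(j,T)=\delta\tau\sum_k\Big(1-e^{-\sum_{i\in S}\ell_{ik}}\Big)+\int_{\tau/\delta}^\infty\big(q_j+(1-q_j)Q\big)-c(S).
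\]
Compare this with $\Net(S)=\int_0^\infty\big(1-\prod_{i\in S}(1-q_i)\big)-c(S)$. The integrand is monotone, so its Riemann sum on $[0,\tau/\delta]$ has error at most $\delta\tau$. Capping and rounding change each product by at most $2\delta^2$, for a total error of at most $2\delta\tau$. On $[\tau/\delta,\infty)$ we use $Q-Q^2/2\le1-\prod_{i\in T}(1-q_i)\le Q$, and the integral of $Q^2/2$ over this range is at most $5\delta\tau/\eta^2$. Therefore
\begin{equation}\label{eq:err}
|G(j,T)-\Net(S)|\le6\delta\tau/\eta^2\le6\delta(\gamma+2)V/\eta^4 .
\end{equation}

\noindent\emph{Dynamic program.}
Let $\hat q_i$ be $q_i(\tau)$ rounded down to a multiple of $1/n$. The \emph{signature} of $T$ consists of $|T|$, the sum $\sum_{i\in T}\hat q_i$, and the sums $\sum_{i\in T}\ell_{ik}$ for all $k$. There are $(n/\delta)^{O(1/\delta^2)}$ signatures. For fixed $j$, the first term of $G$ depends only on the signature, and the rest is a constant plus an additive function of $T$. So the knapsack dynamic program maximizes $G$ over all $(j,T)$ with $|T|\le m-1$ and $\sum_{i\in T}\hat q_i\le2$. All these pairs have $Q(\tau)\le3$, and the optimal pair is among them. By \eqref{eq:err}, taking $\delta=\Theta(\eps\eta^4/\gamma)$ proves the theorem.
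\end{proof}

Without the distributional assumptions, the answer to the question of~\cite{BGLT23} is negative. The reduction places each edge of a graph at its own scale of values, and different scales hardly interact.

\begin{theorem}\label{thm:hard}
For a single item and every $\eps>0$, it is NP-hard to approximate $\OPT$ within a factor $n^{1-\eps}$. This holds for welfare with explicitly given finite distributions, and for revenue with regular distributions given by piecewise linear revenue curves.
\end{theorem}
\begin{proof}
Take a graph on $n\ge2$ vertices, and label its vertices and edges with distinct integers $1,2,\dots$. Let $E_i$ contain the label of vertex $i$ and the labels of its edges, so $|E_i|\le n$. Put $D=n^4$. The score $X_i$ equals $D^{2e}$ with probability $D^{-e}$ for each $e\in E_i$, and is $0$ otherwise. The cost is $c_i=\E[X_i]-1\ge0$. All numbers have polynomially many bits. For $i\ne j$,
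\[
\E[\min\{X_i,X_j\}]=\sum_{e\in E_i}\sum_{e'\in E_j}D^{-|e-e'|}.
\]
This is at least $1$ if $i$ and $j$ are adjacent, and at most $n^2/D=n^{-2}$ otherwise.

The maximum of non-negative numbers is at least their sum minus the sum of their pairwise minima. So every independent set $I$ of the graph has $|I|-\frac12\le\Net(I)\le|I|$. If a list $S$ contains adjacent vertices $i,j$, then
\[
W(S)-W(S\setminus\{i\})\le\E[(X_i-X_j)^+]=\E[X_i]-\E[\min\{X_i,X_j\}]\le c_i,
\]
so deleting $i$ does not decrease the net value. Repeating this turns any list $S$ into an independent set of size at least $\Net(S)$. Thus a $\rho$-approximation to $\OPT$ gives a $2\rho$-approximation to maximum independent set. The latter is NP-hard to approximate within $n^{1-\eps}$ for every $\eps>0$~\cite{Zuc07}.

For welfare, take $v_i=X_i$. For revenue, let $Z_i$ be uniform on $(0,1)$ and write $X_i=g_i(Z_i)$ for a non-increasing step function $g_i$. Take $v_i=\frac1{Z_i}\int_0^{Z_i}g_i$. The revenue curve $z\mapsto\int_0^zg_i$ is concave and piecewise linear. So $v_i$ is regular, and its virtual value is $g_i(Z_i)=X_i$.
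\end{proof}

\section{Conclusion}

For regular bidders, committing to an invitation list loses at most half of the net welfare of sequential search, in every matroid environment. For revenue the corresponding guarantee needs strong regularity. In both cases, dropping the assumption makes the gap unbounded and the best list hard to approximate.

Three questions remain: a) the exact gap for revenue with MHR bidders, which we have placed only between $e$ and $4e$; b) whether the factor $2$ for welfare survives a capacity constraint, where our bound is $3$; c) whether a constant gap holds for position auctions and for bidders with values for several different items.

\end{document}
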